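\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tg}{\tilde{g}}

\begin{document}

\title[Non self-similar Ricci flows out of cones: a short proof]{A short proof of the existence of non self-similar Ricci flows coming out of metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
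Deruelle, Ozuch and Schulze have shown that an unstable asymptotically conical expanding gradient Ricci soliton gives rise to a family of Ricci flows coming out of its tangent cone, parametrized by the unstable modes. We give a short proof of their theorem. The flows are constructed by one contraction argument in a weighted Sobolev space. All the rigidity statements follow from one application of the maximum principle, which shows that the Ricci--DeTurck gauge of these flows is unique up to an isometry of the soliton. The argument also proves their conjecture that the nontrivial flows are not self-similar even when the soliton has infinitesimal deformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
An expanding Ricci soliton is a complete connected Riemannian manifold $(M^n,g)$ together with a vector field $X$ such that
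\begin{equation}\label{eq-sol}
\Ric(g)+\frac g2=\frac12\Li_Xg.
\end{equation}
It is gradient if $X=\nabla f$ for some function $f$. The Ricci flow \emph{induced} by the soliton is $t\varphi_t^*g$, where $\varphi_t$ is the flow of $X$ at time $-\log t$. If the soliton is asymptotically conical, this Ricci flow comes out of a metric cone at $t=0$. It is natural to ask which other flows come out of the same cone.

Ancient solutions parametrized by the unstable modes of a fixed point were constructed by Choi and Mantoulidis \cite{CM} for gradient flows of elliptic functionals. L.~Chen \cite{Chen} adapted their construction to self-expanders of the mean curvature flow. For the Ricci flow one must also decide which of the solutions differ only by a diffeomorphism. Near a compact shrinking soliton, this was done by Choi and Lai \cite{CL} and by Li \cite{Li}. Asymptotically conical expanders were treated recently by Deruelle, Ozuch and Schulze \cite{DOS}, who also give unstable examples. The purpose of this article is to give a simpler proof of their main theorem.

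\subsection{Main result}
On an expanding gradient Ricci soliton $(M^n,g,\nabla f)$, consider the operator
\[
Lh:=\Delta_fh+2\Rm\ast h,\qquad \Delta_f:=\Delta+\nabla_{\nabla f},\qquad(\Rm\ast h)_{ij}:=\Rm_{ipqj}h^{pq},
\]
acting on symmetric $2$-tensors in $L^2_f:=L^2(e^fd\mu_g)$. We denote by $E_+$ the span of its eigentensors with positive eigenvalue, and by $\pi_+$ the orthogonal projection onto $E_+$.

\begin{mtheorem}\label{theo-main}
Let $(M^n,g,\nabla f)$, $n\geq3$, be an asymptotically conical expanding gradient Ricci soliton with tangent cone at infinity $(C_0,d_c)$, and suppose that $E_+\neq\{0\}$. There is $\varepsilon=\varepsilon(n,g)>0$ such that the following holds for all $a,a_1,a_2\in E_+$ of $L^2_f$-norm less than $\varepsilon$.
\begin{enumerate}
\item\label{item-exi} There is a complete Ricci flow $(G_a(t))_{t\in(0,1]}$ with $\pi_+(G_a(1)-g)=a$ which converges to $(C_0,d_c)$ as $t\to0$, smoothly outside the tip and up to isometry.
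\item\label{item-grad} If $G_a$ is induced by an expanding gradient Ricci soliton $(M,g_1,X_1)$, then $a=0$, $g_1=g$ and $X_1=\nabla f$.
\item\label{item-non-grad} If $G_a$ is induced by an expanding Ricci soliton $(M,g_1,X_1)$, then $a=0$, $g_1=g$ and $X_1-\nabla f$ is a Killing field orthogonal to $\nabla f$.
\item\label{item-mod} A diffeomorphism $\varphi$ of $M$ satisfies $G_{a_2}(t)=\varphi^*G_{a_1}(t)$ for all $t\in(0,1]$ if and only if $\varphi^*g=g$, $\varphi^*f=f$ and $a_2=\varphi^*a_1$.
\end{enumerate}
Moreover, if $(C_0,d_c)$ has positive scalar curvature, then so do all the metrics $G_a(t)$.
\end{mtheorem}

This is the main theorem of \cite{DOS} with two hypotheses removed. There, item \eqref{item-non-grad} assumes that $\ker L\cap L^2_f=\{0\}$, and the general case is stated as a conjecture in \cite[Section 6.2]{DOS}. Item \eqref{item-mod} assumes there that $\varphi$ preserves the zero set of $\nabla f$, which here is a consequence of the conclusion. We also show that the hypotheses of items \eqref{item-grad}--\eqref{item-mod} need only be checked at $t=1$ (Proposition \ref{prop-time-one}).

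The proof differs from that of \cite{DOS} in two respects.

First, existence is obtained in \cite{DOS} by combining weighted energy estimates with H\"older estimates through an interpolation inequality. Decay in space is then derived by a Moser iteration and a sequence of barrier arguments. We run the classical Lyapunov--Perron argument in a single Sobolev space of high order with weight $e^f$. The linear theory reduces to a scalar ODE for each eigenmode. Since the weight is large, the Sobolev embedding gives both the nonlinear estimate and Gaussian decay. The resulting decay rate is weaker than that of \cite{DOS}, but it suffices.

Second, items \eqref{item-grad}--\eqref{item-mod} are proved in \cite{DOS} by linearizing the soliton equation. This requires an extension theory for Killing fields of the cone, a growth estimate for the soliton vector field, a Korn identity, and estimates for a coupled elliptic--parabolic system. We use none of these. If two flows of the family are isometric, their DeTurck gauges differ by a harmonic map heat flow with drift. This map converges uniformly to an isometry of $g$ in the far past. The soliton equation makes its squared distance from that isometry a subsolution of a heat equation, so the distance vanishes. This proves \eqref{item-mod}. Items \eqref{item-grad} and \eqref{item-non-grad} follow by comparing a solution with its own time translate.

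Several ingredients come from earlier work. The equation we solve is that of \cite{DOS}. So is the observation that the gradient soliton fields of two nearby metrics differ by an almost parallel field. Those authors also propose to attack their conjecture with a time-dependent diffeomorphism built from the DeTurck flow. Two ancient harmonic map heat flows are compared in \cite{CL}, for compact shrinkers, where the gauge need not be unique. The use of the distance between two solutions of the harmonic map equation, or of its heat flow, goes back to Hartman \cite{Har} and Schoen--Yau \cite{SY}. The cancellation of the Ricci term in the second variation is familiar from McCann--Topping \cite{MT}.

\subsection{Outline of paper}
Section \ref{sec-prelim} collects the facts we need about the soliton and sets up the equation. The solutions are constructed in Section \ref{sec-exi}. Their convergence to the cone and their scalar curvature are treated in Section \ref{sec-geo}. Section \ref{sec-gauge} proves the uniqueness of the gauge and item \eqref{item-mod}. Items \eqref{item-grad} and \eqref{item-non-grad} are deduced in Section \ref{sec-non-self}. No result of \cite{DOS} is used in the proofs.

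\section{Preliminaries}\label{sec-prelim}

\subsection{Asymptotically conical expanding gradient Ricci solitons}
Throughout, $(M^n,g,X=\nabla f)$ is as in Theorem \ref{theo-main}. Norms, distances and covariant derivatives refer to $g$ unless another metric is indicated. The letters $c$ and $C$ denote positive constants that depend only on the soliton.

Fix $p\in M$ and let $r:=d(p,\cdot)$. Asymptotically conical means that $M$ is noncompact and $|\nabla^l\Rm|=O(r^{-2-l})$ for all $l\geq0$. After adding a constant to $f$, the standard soliton identities read
\begin{equation}\label{eq-id}
\Delta f=\R+\frac n2>0,\qquad |X|^2+\Delta f=f,\qquad \Delta_f\R=-\R-2|\Ric|^2.
\end{equation}
See \cite[Chapter 4]{CLN}, and \cite{PRS} for the strict inequality. In particular $f>0$ and $|X|^2\leq f$, so $\sqrt f$ is $\frac12$-Lipschitz. Since $\nabla^2f=\frac g2+\Ric$, the tensors $\nabla^lX$ are bounded for $l\geq1$, and integration along geodesics from $p$ gives
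\begin{equation}\label{eq-f}
c(1+r)^2\leq f\leq C(1+r)^2.
\end{equation}

Let $\varphi_t$ be the flow of $X$ at time $-\log t$, and set $g(t):=t\varphi_t^*g$ and $f_t:=t\varphi_t^*f$. By \eqref{eq-id}, $\partial_tf_t=\varphi_t^*\Delta f$ is positive and bounded. Hence $f_t$ converges as $t\to0$ to a proper continuous function $q\geq0$, and
\begin{equation}\label{eq-q}
q\leq f_t\leq q+Ct.
\end{equation}
The tangent cone is described as follows; see \cite{Sie}, \cite[Section 3.1]{CDS} and \cite[Theorem 2.1]{DS}.

\begin{theo}\label{theo-cone}
On $M_0:=\{q>0\}$, the metrics $g(t)$ converge locally smoothly as $t\to0$ to a metric $g_c$. The space $(M_0,g_c)$ is the cone $C_0$ without its tip. Its link is a closed manifold and its radial function is $2\sqrt q$. At infinity, $|\nabla^l(g-g_c)|=O(r^{-2-l})$ for all $l\geq0$.
\end{theo}

The references identify $\{q>q_0\}$ with an end of the cone for large $q_0$. The maps $\varphi_t$, which dilate $q$ and $g_c$, extend this identification to $M_0$. It follows from the theorem that $g$ has positive injectivity radius.

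\subsection{Spectral theory of the linearized operator}
Let $H^l_f$ be the space of tensors with finite norm
\[
\|u\|_l^2:=\sum_{j\leq l}\int_M|\nabla^ju|^2e^fd\mu_g.
\]
We fix an even integer $k\geq n+4$. On a ball $B(x,1)$ one has $f\geq\frac12f(x)-\frac14$. The Sobolev embedding on this ball, whose constant is uniform in $x$, therefore gives
\begin{equation}\label{eq-sob}
|\nabla^ju|\leq C\|u\|_k\,e^{-f/4},\qquad 0\leq j\leq \tfrac k2+1.
\end{equation}

The discreteness of the spectrum in the next lemma is known \cite{Der}.

\begin{lemma}\label{lem-spec}
There is an orthonormal basis $(e_m)$ of $L^2_f$ with $Le_m=\lambda_me_m$ and $\lambda_m\to-\infty$. For each even $l$, a tensor $u=\sum u_me_m$ lies in $H^l_f$ if and only if $\sum(1+|\lambda_m|)^lu_m^2$ is finite, and this sum is comparable to $\|u\|_l^2$.
\end{lemma}

\begin{proof}
Let $T$ be a smooth compactly supported tensor of any type. Expanding $\|\nabla T+\frac12X\otimes T\|_0^2\geq0$ and using $\operatorname{div}(e^fX)=fe^f$ and $|X|^2\leq f$, we get
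\begin{equation}\label{eq-hardy}
\|\sqrt f\,T\|_0\leq2\|\nabla T\|_0.
\end{equation}
This extends to $H^1_f$ by cutting off. Consequently $L$ maps $H^{j+2}_f$ boundedly to $H^j_f$ for every $j$. By Rellich's theorem, it also follows that $H^1_f$ embeds compactly in $L^2_f$.

The commutator $[\nabla,\Delta_f]$ is a first order operator. Its coefficients are built from $\nabla X$, $\Rm$, $\nabla\Rm$ and $\Rm\ast X$, so they are bounded together with all their derivatives. Integration by parts gives
\[
\|\nabla T\|_0^2=-\langle\Delta_fT,T\rangle_{L^2_f},\qquad\|\nabla^2T\|_0^2=\|\Delta_fT\|_0^2+O(\|T\|_1^2),
\]
and hence
\begin{equation}\label{eq-ell}
\|T\|_2\leq C\big(\|\Delta_fT\|_0+\|T\|_0\big).
\end{equation}
The nonpositive operator $\Delta_f$ is essentially self-adjoint on such tensors. Indeed, if $S\in L^2_f$ solves $\Delta_fS=S$, then $\|\chi S\|_0\leq\||\nabla\chi|S\|_0$ for every cut-off function $\chi$, so $S=0$ by completeness. Therefore \eqref{eq-ell} holds whenever $T$ and $\Delta_fT$ lie in $L^2_f$. It follows that $L$ is self-adjoint with domain $H^2_f$, is bounded above, and has compact resolvent. This gives the basis.

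Applying \eqref{eq-ell} to $T=\nabla^ju$ and commuting, we obtain by induction on $j$ that $\|u\|_{j+2}\leq C_j(\|Lu\|_j+\|u\|_0)$ whenever the right hand side is finite. So for even $l$ the space $H^l_f$ is the domain of $L^{l/2}$, with an equivalent norm. This is the second assertion.
\end{proof}

We fix $\delta>0$ equal to half the smallest positive eigenvalue of $L$.

\subsection{Set-up of the equation}
Given a metric $\tg=g+h$, let $W^\gamma:=\tg^{\alpha\beta}(\Gamma(\tg)-\Gamma(g))^\gamma_{\alpha\beta}$ be its DeTurck vector field, and let $V:=X+W$. We study the normalized Ricci--DeTurck flow
\begin{equation}\label{eq-rdt}
\partial_\tau\tg=-2\Ric(\tg)-\tg+\Li_V\tg,\qquad\tau\leq0.
\end{equation}
By \cite[Lemma 2.1]{Shi} and the soliton equation,
\begin{align*}
-2\Ric(\tg)+\Li_W\tg&=-2\Ric+\Delta h+2\Rm\ast h-\Ric\circ h-h\circ\Ric+Q(h),\\
\Li_X\tg-\tg&=2\Ric+\nabla_Xh+\Ric\circ h+h\circ\Ric.
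\end{align*}
Here
\begin{equation}\label{eq-Q}
Q(h)=(\tg^{\alpha\beta}-g^{\alpha\beta})\nabla_\alpha\nabla_\beta h+A_1(h)\ast\nabla h\ast\nabla h+A_2(h)\ast\Rm\ast h\ast h,
\end{equation}
where $A_1$ and $A_2$ are universal smooth functions of $h$ for $|h|\leq\frac12$. Thus \eqref{eq-rdt} is equivalent to
\begin{equation}\label{eq-h}
\partial_\tau h=Lh+Q(h).
\end{equation}
Note that the unbounded field $X$ does not appear in $Q$.

We call a smooth solution $h$ of \eqref{eq-h} on $M\times(-\infty,0]$ \emph{$\eta$-small} if
\begin{equation}\label{eq-small}
|h|+|\nabla h|+|\nabla^2h|\leq\eta\,e^{\delta\tau}f^{-2}.
\end{equation}
We always take $\eta$ so small that $|h|\leq\frac12$. Then $V$ grows at most linearly, so $-V$ generates diffeomorphisms $(\Theta_\tau)_{\tau\leq0}$ with $\Theta_0=\Id$. By \eqref{eq-rdt},
\begin{equation}\label{eq-G}
G(t):=t\,\Theta_{\log t}^*\,\tg(\log t),\qquad t\in(0,1],
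\end{equation}
is a complete Ricci flow. It satisfies $G(1)=g+h(0)$, and its curvature is bounded by $C/t$. We call $G$ the Ricci flow associated with $h$.

\section{Existence of an unstable manifold}\label{sec-exi}
Let $\cX$ and $\cY$ be the Hilbert spaces of families of symmetric $2$-tensors on $(-\infty,0]$ with norms
\[
\|h\|_\cX^2:=\int_{-\infty}^0e^{-2\delta\tau}\big(\|h\|_{k+2}^2+\|\partial_\tau h\|_k^2\big)\,d\tau,\qquad
\|w\|_\cY^2:=\int_{-\infty}^0e^{-2\delta\tau}\|w\|_k^2\,d\tau.
\]
The Sobolev embedding in the variable $\tau$ gives
\begin{equation}\label{eq-time}
\|h(\tau)\|_k\leq Ce^{\delta\tau}\|h\|_\cX,\qquad\|h(\tau)-h(\tau')\|_k\leq|\tau-\tau'|^{1/2}\|h\|_\cX.
\end{equation}

\begin{theo}\label{theo-ancient}
There are $\varepsilon,\beta>0$ such that for each $a\in E_+$ with $\|a\|_0<\varepsilon$, equation \eqref{eq-h} has a unique solution $h_a\in\cX$ with $\pi_+h_a(0)=a$ and $\|h_a\|_\cX\leq\beta$. This solution is smooth, and for all $l\geq0$,
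\begin{equation}\label{eq-decay}
|\nabla^lh_a|\leq C_l\|a\|_0\,e^{\delta\tau}e^{-f/5}\quad\text{on }M\times(-\infty,0].
\end{equation}
\end{theo}

In particular $h_a$ is $C\varepsilon$-small. We define $G_a$ to be the associated Ricci flow.

\subsection{Linear and nonlinear estimates}

\begin{lemma}\label{lem-lin}
The map $h\mapsto(\partial_\tau h-Lh,\pi_+h(0))$ is an isomorphism from $\cX$ onto $\cY\times E_+$.
\end{lemma}

\begin{proof}
The map is bounded by Lemma \ref{lem-spec} and \eqref{eq-time}. Given $(w,a)\in\cY\times E_+$, write
\[
e^{-\delta\tau}h=\sum u_m(\tau)e_m,\qquad e^{-\delta\tau}w=\sum w_m(\tau)e_m,\qquad a=\sum a_me_m,
\]
and let $\mu_m:=\lambda_m-\delta$. By the choice of $\delta$, we have $|\mu_m|\geq c(1+|\lambda_m|)$, and $\mu_m>0$ exactly when $\lambda_m>0$. We must solve $u_m'=\mu_mu_m+w_m$ in $L^2(-\infty,0)$, with $u_m(0)=a_m$ if $\mu_m>0$. The unique solution is
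\[
u_m(\tau)=\begin{cases}
\displaystyle\int_{-\infty}^\tau e^{\mu_m(\tau-s)}w_m(s)\,ds&\text{if }\mu_m<0,\\[2ex]
\displaystyle e^{\mu_m\tau}a_m-\int_\tau^0e^{\mu_m(\tau-s)}w_m(s)\,ds&\text{if }\mu_m>0.
\end{cases}
\]
Young's convolution inequality and the ODE give
\[
(1+|\lambda_m|)\|u_m\|_{L^2}+\|u_m'\|_{L^2}\leq C\big(\|w_m\|_{L^2}+|a_m|\big).
\]
Square this, multiply by $(1+|\lambda_m|)^k$ and sum over $m$. By Lemma \ref{lem-spec}, the result is $\|h\|_\cX\leq C(\|w\|_\cY+\|a\|_0)$.
\end{proof}

\begin{lemma}\label{lem-nonlin}
If $\beta$ is small and $\|h\|_\cX,\|h'\|_\cX\leq\beta$, then $\|Q(h)-Q(h')\|_\cY\leq C\beta\|h-h'\|_\cX$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $v:=h-h'$ and $h_s:=h'+sv$ for $s\in[0,1]$. By \eqref{eq-time} and \eqref{eq-sob}, we may assume that $\|h_s\|_k\leq1$ and $|h_s|\leq\frac12$. By \eqref{eq-Q}, each covariant derivative of order at most $k$ of $\partial_sQ(h_s)$ is a sum, with bounded coefficients, of terms
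\[
\nabla^{j_1}v\ast\nabla^{j_2}h_s\ast\dots\ast\nabla^{j_N}h_s,\qquad N\geq2,\quad j_1+\dots+j_N\leq k+2.
\]
We estimate a factor of highest order in $L^2_f$. Every other factor has order at most $\frac k2+1$, so it is bounded pointwise by \eqref{eq-sob}. This gives
\[
\|\partial_sQ(h_s)\|_k\leq C\big(\|h_s\|_k\|v\|_{k+2}+\|h_s\|_{k+2}\|v\|_k\big).
\]
It remains to bound the two $H^k_f$-norms on the right by \eqref{eq-time} and to integrate in $\tau$ and $s$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-ancient}}
Let $S$ be the inverse of the isomorphism in Lemma \ref{lem-lin}. The solutions we seek are the fixed points of $h\mapsto S(Q(h),a)$. By Lemma \ref{lem-nonlin}, this map is $\frac12$-Lipschitz on the ball $\{\|h\|_\cX\leq\beta\}$ if $\beta$ is small. It sends $0$ to a point of norm at most $C\|a\|_0$. For small $\varepsilon$ it therefore has a unique fixed point $h=h_a$ in this ball, and $\|h\|_\cX\leq C\|a\|_0$.

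By \eqref{eq-sob} and \eqref{eq-time}, the tensors $\nabla^jh$ with $j\leq3$ are bounded by $C\|a\|_0e^{\delta\tau}e^{-f/4}$ and are uniformly H\"older continuous in $\tau$. So $h$ is a classical solution of
\[
\partial_\tau h=\tg^{\alpha\beta}\nabla_\alpha\nabla_\beta h+\nabla_Xh+B_1\ast\nabla h+B_0\ast h,
\]
where $B_0$ and $B_1$ are smooth functions of $(h,\nabla h,\Rm)$. Consider the backward parabolic cylinder of radius $cf(x)^{-1/2}$ based at $(x,\tau)$. On this cylinder $|f-f(x)|\leq C$. After rescaling it to unit size, the drift is bounded together with all its derivatives. The interior Schauder estimates, applied repeatedly, now show that $h$ is smooth and that
\[
|\nabla^lh|(x,\tau)\leq C_lf(x)^{l/2}\,\|a\|_0\,e^{\delta\tau}e^{-f(x)/4}.
\]
This implies \eqref{eq-decay}.\qed

\begin{rk}
The solutions of \cite[Theorem 3.1]{DOS} satisfy $\|h\|_\cX\leq C\|a\|_0$, by \cite[Proposition 4.1]{DOS}. By uniqueness, our family is therefore the same as theirs.
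\end{rk}

\section{Geometry of the solutions}\label{sec-geo}
In this section $h=h_a$ and $G=G_a$.

\subsection{Convergence of the solutions at the initial time}
The next proposition makes the convergence in item \eqref{item-exi} of Theorem \ref{theo-main} precise and completes the proof of that item.

\begin{prop}
There is an open embedding $\jmath:M_0\to M$ such that $\jmath^*G(t)\to g_c$ in $C^\infty_{loc}(M_0)$ as $t\to0$. Its image contains the complement of a compact set. Moreover, for suitable base points, $(M,G(t))$ converges to $(C_0,d_c)$ in the pointed Gromov--Hausdorff topology.
\end{prop}

\begin{proof}
Let $\psi_t:=\varphi_t^{-1}\circ\Theta_{\log t}$. Then $G(t)=\psi_t^*(g(t)+\bar h(t))$ and $\psi_t$ is generated by $-\bar W(t)$, where
\[
\bar h(t):=t\varphi_t^*h(\log t),\qquad\bar W(t):=t^{-1}\varphi_t^*W(\log t).
\]
Since $f\circ\varphi_t\geq q/t$ by \eqref{eq-q}, estimate \eqref{eq-decay} and scaling give
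\[
|\nabla^{g(t),l}\bar h|_{g(t)}+\sqrt t\,|\nabla^{g(t),l}\bar W|_{g(t)}\leq C_l\,t^{-l/2}e^{-q/(5t)}.
\]
By Theorem \ref{theo-cone}, it follows that $g(t)+\bar h(t)\to g_c$ and $\bar W(t)\to0$ in $C^\infty_{loc}(M_0)$.

Setting $\bar W(0):=0$, we obtain a vector field that is continuous on $M_0\times[0,1]$ together with all its spatial derivatives. Hence each $x\in M_0$ is the position at $t=0$ of a unique integral curve of $-\bar W$. For $t>0$ this curve has the form $\psi_t(\jmath(x))$ for a unique point $\jmath(x)\in M$. By smooth dependence on initial data, $\jmath$ is an injective local diffeomorphism and $\psi_t\circ\jmath\to\Id$ in $C^\infty_{loc}(M_0)$. Therefore
\[
\jmath^*G(t)=(\psi_t\circ\jmath)^*(g(t)+\bar h(t))\longrightarrow g_c.
\]

For $y\in M$, the function $f_t(\psi_t(y))=tf(\Theta_{\log t}(y))$ has $t$-derivative $(\Delta f-\langle W,X\rangle)(\Theta_{\log t}(y))$, which is uniformly bounded. Together with \eqref{eq-q}, this gives $|q(\psi_t(y))-f(y)|\leq C$. If $f(y)$ is large, the curve $\psi_t(y)$ thus stays in a compact subset of $M_0$. It converges there as $t\to0$, so $y$ lies in the image of $\jmath$.

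Finally, $G(t)$ is isometric to $t(g+h(\log t))$, and $|h(\log t)|\leq Ct^\delta$. So $G(t)$ has the same pointed Gromov--Hausdorff limit as $(M,tg,p)$, namely the tangent cone.
\end{proof}

\subsection{Positivity of the scalar curvature}
We prove the last assertion of Theorem \ref{theo-main}. Suppose that the cone has positive scalar curvature. By Theorem \ref{theo-cone}, $f\R\geq c$ outside a compact set. It is known that $\R>0$ everywhere in this situation \cite{Chan}, \cite[Theorem 2.3]{BC}. We recall the short argument.

If $\R$ is negative somewhere, then $e^f\R$ attains a negative minimum. Since $\Delta_fe^{-f}=-e^{-f}\Delta f$, at such a point \eqref{eq-id} gives
\[
0<-\R\Delta f\leq\Delta_f\R\leq-\R-\tfrac2n\R^2=\tfrac2n(-\R\Delta f).
\]
This is impossible for $n\geq3$. Hence $\R\geq0$, and the strong maximum principle gives $\R>0$.

Thus $f\R\geq c$ on all of $M$. On the other hand, $f|\R_{g+h(\tau)}-\R|\leq C\varepsilon$ by \eqref{eq-decay}. For small $\varepsilon$, every metric $g+h(\tau)$, and hence every $G(t)$, has positive scalar curvature.\qed

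\section{Uniqueness of the gauge}\label{sec-gauge}
The rigidity statements in Theorem \ref{theo-main} all rest on the following result.

\begin{theo}\label{theo-gauge}
There is $\eta=\eta(n,g)>0$ with the following property. Let $h_1$ and $h_2$ be $\eta$-small solutions of \eqref{eq-h}, with associated Ricci flows $G_1$ and $G_2$. Suppose that $\varphi$ is a diffeomorphism of $M$ with $G_2(t)=\varphi^*G_1(t)$ for all $t\in(0,1]$. Then $\varphi^*g=g$, $\varphi^*f=f$, and $h_2(\tau)=\varphi^*h_1(\tau)$ for all $\tau\leq0$.
\end{theo}

Let $\tg_i$, $W_i$, $V_i$ and $\Theta^i$ be the objects attached to $h_i$, and define
\[
\Phi_\tau:=\Theta^1_\tau\circ\varphi\circ(\Theta^2_\tau)^{-1}.
\]
Then $\Phi_0=\varphi$. By \eqref{eq-G} and the definition of $\Theta^i$,
\begin{equation}\label{eq-Phi}
\Phi_\tau^*\tg_1(\tau)=\tg_2(\tau),\qquad\partial_\tau\Phi=d\Phi(V_2)-V_1\circ\Phi.
\end{equation}
We show first that $\Phi_\tau$ converges to an isometry of $g$ as $\tau\to-\infty$, and then that $\Phi_\tau$ does not depend on $\tau$.

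\subsection{Convergence to an isometry}

\begin{lemma}\label{lem-par}
The metric $g$ has no nonzero parallel vector field. Every isometry of $g$ preserves $f$, and every smooth vector field $Z$ satisfies
\begin{equation}\label{eq-poinc}
|Z|(p)\leq C\sup_M|\nabla Z|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $P$ is a parallel unit vector field. Its orbits are geodesics, and along them $f''=\frac12+\Ric(P,P)=\frac12$. So every orbit goes to infinity. As $|\Rm|$ is constant along the orbits and decays at infinity, $g$ is flat. But then $L=\Delta_f\leq0$, contradicting $E_+\neq\{0\}$.

If $I$ is an isometry, then $\nabla(I^*f-f)$ is parallel by the soliton equation, so it vanishes. The second identity in \eqref{eq-id} then gives $I^*f=f$.

If \eqref{eq-poinc} failed, there would be vector fields $Z_j$ with $|Z_j|(p)=1$ and $\sup_M|\nabla Z_j|\to0$. A subsequence would converge locally uniformly to a nonzero parallel field.
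\end{proof}

\begin{lemma}\label{lem-limit}
If $\eta$ is small, there is an isometry $I$ of $g$ such that $d(I(x),\Phi_\tau(x))\leq C\eta e^{\delta\tau}$ for all $x\in M$ and $\tau\leq0$.
\end{lemma}

\begin{proof}
Fix $\tau$ and let $Y:=V_2-\Phi^*V_1$, so that $\partial_\tau\Phi=d\Phi(Y)$. The soliton equation says that $\nabla X=\frac12\Id+\Ric(g)$ as endomorphisms of $TM$. By \eqref{eq-small} and $|X|\leq\sqrt f$, it follows that
\[
\nabla^{\tg_i}V_i=\tfrac12\Id+\Ric(\tg_i)+\mathcal E_i,\qquad|\mathcal E_i|\leq C\eta e^{\delta\tau}f^{-1},
\]
where the index of $\Ric(\tg_i)$ is raised with $\tg_i$. Since $\Phi$ is an isometry from $\tg_2$ to $\tg_1$, the main terms cancel in $\nabla^{\tg_2}Y$. We are left with
\begin{equation}\label{eq-Y}
|\nabla^{\tg_2}Y|_{\tg_2}=|\mathcal E_2-\Phi^*\mathcal E_1|_{\tg_2}\leq C\eta e^{\delta\tau}\Big(\frac1f+\frac1{f\circ\Phi}\Big).
\end{equation}

Let $\gamma$ be a unit speed minimizing geodesic segment of $\tg_1$ or $\tg_2$, and let $r\circ\gamma$ be minimal at $s_0$. The triangle inequality gives $|s-s_0|\leq4r(\gamma(s))$. Hence $\int_\gamma f^{-1}ds\leq C$ by \eqref{eq-f}. Moreover, $\Phi$ maps minimizing geodesics of $\tg_2$ to minimizing geodesics of $\tg_1$. Integrating \eqref{eq-Y} along minimizing $\tg_2$-geodesics from $p$ therefore gives
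\[
\sup_M|Y|\leq C|Y|(p)+C\eta e^{\delta\tau}<\infty.
\]
On the other hand, \eqref{eq-poinc}, \eqref{eq-Y} and $|\nabla Y-\nabla^{\tg_2}Y|\leq C\eta|Y|$ imply
\[
|Y|(p)\leq C\eta e^{\delta\tau}+C\eta\sup_M|Y|.
\]
For small $\eta$, these two inequalities yield $\sup_M|Y|\leq C\eta e^{\delta\tau}$. Thus $|\partial_\tau\Phi|\leq C\eta e^{\delta\tau}$ on all of $M$.

It follows that $\Phi_\tau$ converges uniformly as $\tau\to-\infty$ to a map $I$, at the stated rate. By \eqref{eq-Phi}, $|\Phi_\tau^*g-g|\leq C\eta e^{\delta\tau}$, so $I$ preserves distances. Its image is closed by completeness, and it is dense because each $\Phi_\tau$ is onto. By the Myers--Steenrod theorem, a surjective distance preserving map is a smooth isometry.
\end{proof}

\subsection{The maximum principle}
For small $\eta$, the distance $\rho(x,\tau):=d(I(x),\Phi_\tau(x))$ is less than half the injectivity radius of $g$. So $u:=\frac12\rho^2$ is a smooth bounded function. Consider the operator
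\[
\cP:=\partial_\tau-\tg_2^{\alpha\beta}\nabla_\alpha\nabla_\beta-\nabla_X.
\]

\begin{lemma}\label{lem-sub}
If $\eta$ is small, then $\cP u\leq0$ on $M\times(-\infty,0]$.
\end{lemma}

\begin{proof}
For a map $F:M\to M$, let $\nabla dF$ be its Hessian with respect to $g$ on both source and target. By the definition of the DeTurck field, the tension field of $\Id:(M,\tg_1)\to(M,g)$ is $-W_1$. Likewise, the tension field of $\Phi:(M,\tg_2)\to(M,g)$ is $\tg_2^{\alpha\beta}(\nabla d\Phi)_{\alpha\beta}-d\Phi(W_2)$. The second map is the first one precomposed with the isometry $\Phi:(M,\tg_2)\to(M,\tg_1)$. Hence
\[
\tg_2^{\alpha\beta}(\nabla d\Phi)_{\alpha\beta}=d\Phi(W_2)-W_1\circ\Phi.
\]
By \eqref{eq-Phi}, the map $F=\Phi$ therefore solves
\begin{equation}\label{eq-hmhf}
\partial_\tau F-\tg_2^{\alpha\beta}(\nabla dF)_{\alpha\beta}-dF(X)=-X\circ F.
\end{equation}
The map $F=I$ also solves \eqref{eq-hmhf}, because $\nabla dI=0$ and $I$ preserves $X$ by Lemma \ref{lem-par}.

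Fix $(x,\tau)$ and a $\tg_2$-orthonormal basis $(v_\alpha)$ of $T_xM$. Let $D:=\frac12d^2$, a function on $M\times M$, and let $\xi_\alpha:=(dI(v_\alpha),d\Phi(v_\alpha))$. Since $u=D(I,\Phi)$, the chain rule and \eqref{eq-hmhf} give
\begin{equation}\label{eq-chain}
\cP u=-dD(X\circ I,X\circ\Phi)-\sum_\alpha\nabla^2D(\xi_\alpha,\xi_\alpha).
\end{equation}
Let $\gamma:[0,1]\to M$ be the minimizing $g$-geodesic from $I(x)$ to $\Phi_\tau(x)$, so that $|\dot\gamma|=\rho$. By the first variation of energy,
\begin{equation}\label{eq-first}
dD(X\circ I,X\circ\Phi)=\langle X,\dot\gamma\rangle\Big|_0^1=\int_0^1\nabla^2f(\dot\gamma,\dot\gamma)\,ds.
\end{equation}
By the second variation of energy,
\[
\nabla^2D(\xi_\alpha,\xi_\alpha)=\int_0^1\big(|J_\alpha'|^2-\Rm(J_\alpha,\dot\gamma,\dot\gamma,J_\alpha)\big)\,ds,
\]
where $J_\alpha$ is the Jacobi field along $\gamma$ with boundary values $\xi_\alpha$.

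Let $P_\alpha$ be the parallel field along $\gamma$ with $P_\alpha(0)=dI(v_\alpha)$, and let $\ell:=\|J_\alpha'\|_{L^2(0,1)}$. Then $|P_\alpha|\leq2$ and $|J_\alpha-P_\alpha|\leq\ell$. Since the curvature is bounded and $\rho$ is small,
\[
\nabla^2D(\xi_\alpha,\xi_\alpha)+\int_0^1\Rm(P_\alpha,\dot\gamma,\dot\gamma,P_\alpha)\,ds\geq\ell^2-C\rho^2(\ell+\ell^2)\geq-C\rho^4.
\]
The frame $(P_\alpha)$ is $g$-orthonormal up to an error $C\eta$. Summing over $\alpha$ and using $\rho\leq C\eta$, we get
\[
-\sum_\alpha\nabla^2D(\xi_\alpha,\xi_\alpha)\leq\int_0^1\Ric(\dot\gamma,\dot\gamma)\,ds+C\eta\rho^2.
\]
Insert this and \eqref{eq-first} into \eqref{eq-chain}. The soliton equation then gives
\[
\cP u\leq\int_0^1(\Ric-\nabla^2f)(\dot\gamma,\dot\gamma)\,ds+C\eta\rho^2=\Big(-\frac12+C\eta\Big)\rho^2\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-gauge}]
Since $|\nabla^2f|\leq C$, $|X|^2\leq f$ and $\inf f>0$, we have $\cP(e^{A\tau}f)>0$ for a large constant $A$. Let $\kappa>0$ and $\sigma<0$. The function $u-\kappa e^{A\tau}f$ attains its maximum on $M\times[\sigma,0]$, because $u$ is bounded and $f$ is proper. By Lemma \ref{lem-sub} it is a strict subsolution of $\cP$, so the maximum is attained at $\tau=\sigma$. Letting $\kappa\to0$ and using Lemma \ref{lem-limit}, we find
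\[
\sup_{M\times[\sigma,0]}u\leq\sup_Mu(\cdot,\sigma)\leq Ce^{2\delta\sigma}.
\]
Letting $\sigma\to-\infty$ gives $u\equiv0$, that is, $\Phi_\tau=I$ for all $\tau$. In particular $\varphi=\Phi_0=I$ is an isometry of $g$, and it preserves $f$ by Lemma \ref{lem-par}. The first identity in \eqref{eq-Phi} now reads $h_2=\varphi^*h_1$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}, item \eqref{item-mod}}
We decrease $\varepsilon$ so that every $h_a$ is $\eta$-small, with $\eta$ as in Theorem \ref{theo-gauge}. Pull-back by an isometry of $g$ that preserves $f$ commutes with $L$, $Q$ and $\pi_+$, and it preserves the norm of $\cX$.

If $G_{a_2}=\varphi^*G_{a_1}$, then Theorem \ref{theo-gauge} shows that $\varphi$ is such an isometry and that $h_{a_2}(0)=\varphi^*h_{a_1}(0)$. Applying $\pi_+$ gives $a_2=\varphi^*a_1$.

Conversely, let $\varphi$ be such an isometry with $a_2=\varphi^*a_1$. Then $h_{a_2}=\varphi^*h_{a_1}$ by the uniqueness in Theorem \ref{theo-ancient}. Hence $V_2=\varphi^*V_1$ and $\Theta^2_\tau=\varphi^{-1}\circ\Theta^1_\tau\circ\varphi$. By \eqref{eq-G}, $G_{a_2}=\varphi^*G_{a_1}$.\qed

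\section{Non self-similarity of the solutions}\label{sec-non-self}

\subsection{Proof of Theorem \ref{theo-main}, items \eqref{item-grad} and \eqref{item-non-grad}}
Let $h=h_a$ and $G=G_a$. Suppose that $G(t)=t\phi_t^*g_1$, where $\phi_t$ is the flow of $X_1$ at time $-\log t$. Then
\[
e\,G(t/e)=t\phi_{t/e}^*g_1=\phi_{1/e}^*G(t).
\]
The translate $\hat h(\tau):=h(\tau-1)$ is again an $\eta$-small solution of \eqref{eq-h}, and its diffeomorphisms are $\hat\Theta_\tau=\Theta_{\tau-1}\circ\Theta_{-1}^{-1}$. By \eqref{eq-G}, its associated Ricci flow is
\[
\hat G(t)=(\Theta_{-1}^{-1})^*\big(e\,G(t/e)\big)=\varphi^*G(t),\qquad\varphi:=\phi_{1/e}\circ\Theta_{-1}^{-1}.
\]
Theorem \ref{theo-gauge} shows that $\varphi$ is an isometry of $g$ and that $h(\tau-1)=\varphi^*h(\tau)$. So the function $\tau\mapsto\sup_M|h(\tau)|$ is periodic. It also tends to $0$ as $\tau\to-\infty$. Therefore $h\equiv0$, which gives $a=0$ and $g_1=g$.

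Subtracting the two soliton equations, we see that $K:=X_1-X$ is a Killing field of $g$. Its flow preserves $f$ by Lemma \ref{lem-par}, so $\langle K,\nabla f\rangle=0$. This proves item \eqref{item-non-grad}.

If $X_1$ is a gradient, then $\nabla K$ is both symmetric and antisymmetric. Hence $K$ is parallel, and $K=0$ by Lemma \ref{lem-par}. This proves item \eqref{item-grad} and completes the proof of Theorem \ref{theo-main}.\qed

\subsection{The hypotheses at time one}
We end with a complement, which relies on Kotschwar's backward uniqueness theorem \cite[Theorem 1]{Kot}: two complete Ricci flows on $M\times[t_0,1]$ with uniformly bounded curvature that agree at $t=1$ agree at all times. The argument for solitons is also taken from \cite{Kot}.

\begin{prop}\label{prop-time-one}
In items \eqref{item-grad} and \eqref{item-non-grad} of Theorem \ref{theo-main}, it suffices to assume that $g_1:=G_a(1)$ satisfies \eqref{eq-sol} with a smooth vector field $X_1$, which is a gradient in the case of item \eqref{item-grad}. In item \eqref{item-mod}, the condition $G_{a_2}(t)=\varphi^*G_{a_1}(t)$ need only be checked at $t=1$.
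\end{prop}

\begin{proof}
The second assertion is immediate from backward uniqueness. For the first, note that $\Li_{X_1}g_1=g_1+2\Ric(g_1)$ is bounded. Along an integral curve of $X_1$ we have
\[
\frac d{ds}|X_1|_{g_1}^2=(\Li_{X_1}g_1)(X_1,X_1),
\]
so the speed of the curve grows at most exponentially. Hence $X_1$ is complete. The flow induced by $(M,g_1,X_1)$ is complete, has curvature bounded by $C/t$, and agrees with $G_a$ at $t=1$. By backward uniqueness it equals $G_a$.
\end{proof}

\end{document}
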